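\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\dP}{\mathrm{P}}
\newcommand{\tP}{\tilde{\mathrm{P}}}
\newcommand{\dQ}{\mathrm{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\Cepdel}{C_{\ep,\delta}}
\newcommand{\Cpub}{C^{\mathrm{pub}}}

\begin{document}

\title{Strong Converse for General Wiretap Channels with Feedback via Causal Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a strong converse for every finite memoryless wiretap channel with channel-generated feedback. The feedback may be noiseless or noisy, secure or leaked, and the transmitter may know the channel states in advance. No degradedness is assumed, and the capacity $C$ need not be known. A code of length $n$ with error $\ep$ and leakage $\delta$ carries at most $nC+O(\sqrt{n\kappa}+\kappa)$ nats, where $\kappa=\log(2/(1-\ep-\delta))$, and the square-root term is of optimal order. For public feedback computed by the receiver, we prove the strong converse for every finite channel and fixed feedback alphabet, provided that the feedback is computed with $o(n)$ bits of private memory. Such codes achieve capacity. Both proofs turn a code that succeeds only occasionally into one that works, by letting the transmitter edit a small part of what it observes.
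\end{abstract}

\section{Introduction}
A transmitter sends a message over a memoryless channel that delivers $Y$ to a receiver and $Z$ to an eavesdropper, and it obtains feedback after each use. Let $C$ be the largest rate at which both the probability of error $\ep$ and the leakage $\delta$ can be made to vanish. Can a higher rate be reached if we only ask that $\ep+\delta$ stay below one? A \emph{strong converse} says that it cannot.

Without feedback, $C$ was found in \cite{Wyn75,CsiKor78}. The strong converse for general channels is due to Graves and Wong \cite{GraWon17}, and Tyagi and Watanabe \cite{TyaWat20} gave a proof by change of measure. Quantum channels without feedback were treated recently in \cite{BeiTom26,CheHirTom26}. With public feedback, Hayashi, Tyagi, and Watanabe \cite{HayTyaWat14} showed that no rate above $\max_{\dP_X} I(X\wedge Y\mid Z)$ is achievable when $\ep+\delta<1$. This settles the question for degraded channels, whose capacity is not increased by public feedback.

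Feedback does help on other channels \cite{Cheong76,Mau93}, and there the bound of \cite{HayTyaWat14} need not be tight. It is loose already for independent erasures with public acknowledgments \cite{Czap15}. Moreover, no single-letter capacity formula is available for general channels with secure feedback \cite{AhlCai06}, noisy feedback \cite{BasPiaSha19}, or state information at the transmitter \cite{ChiElG12,GolCufPer20}. A strong converse for these models must therefore be proved without one.

We give such a proof. Theorem~\ref{t:main} covers all finite channels and all codes in each of the models just listed. It bounds the excess over $nC$ by $O(\sqrt n)$, which is the best possible order. Theorem~\ref{t:public} treats the model of \cite{HayTyaWat14}, in which the receiver computes the public feedback. It also covers all finite channels, but it falls short of covering all codes: we restrict the feedback alphabet and the private memory used to compute the feedback. These restrictions do not reduce the capacity. The memory restriction can be dropped for erasure and finite-field fading channels whose state is known to the eavesdropper. Whether it can be dropped for every channel remains open.

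We first condition on the event that the code succeeds, as in \cite{GuEff09,TyaWat20}. The conditioned law has the desired entropies, but no code induces it. We then let the transmitter imitate this law over the actual channel by occasionally replacing a feedback symbol with another. The idea of such a coupling goes back to Marton \cite{Mar86}. The closest earlier work is the causal blowing-up lemma of Kosut and Kliewer \cite{KosKli19}, who used it to relate strong converses to edge removal in networks without secrecy constraints.

A coupling of this kind makes $O(\sqrt n)$ replacements, whose locations cost $O(\sqrt n\log n)$ nats to describe. Our Lemma~\ref{l:coupling} ties the locations to public randomness and lowers the cost to $O(\sqrt n)$. For several problems without feedback, logarithmic losses of this type were removed in \cite{LiuHanVer20} by reverse hypercontractivity.

Section~\ref{s:main} states the results. Section~\ref{s:entropy} relates codes to entropies, Section~\ref{s:coupling} constructs the coupling, and Section~\ref{s:proof} proves the two theorems. All alphabets are finite and all logarithms are natural.

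\section{Main results}\label{s:main}
\subsection{Feedback generated by the channel}
The channel consists of a distribution $\dP_S$ and a stochastic matrix $W(g,y,z|x,s)$. The states $S_1,\dots,S_n$ are i.i.d.\ with law $\dP_S$, and the message $M$ is uniform on $\{1,\dots,N\}$ and independent of them. At time $t$ the transmitter sends $X_t$, a randomized function of $(M,S^n,X^{t-1},G^{t-1})$. The channel draws $(G_t,Y_t,Z_t)$ from $W(\cdot|X_t,S_t)$. It returns $G_t$ to the transmitter, gives $Y_t$ to the receiver, and gives $Z_t$ to the eavesdropper.

Write $A=Y^n$ for the view of the receiver and $E=Z^n$ for that of the eavesdropper. An encoder and a decoder $\hat M=d(A)$ form an $(N,n,\ep,\delta)$ \emph{code} if
\begin{equation}\label{e:code}
\dP(M\ne\hat M)\le\ep,\qquad \|\dP_{ME}-\dP_M\times\dP_E\|_1\le\delta,
\end{equation}
where $\|\dP-\dQ\|_1=\frac12\sum_v|\dP(v)-\dQ(v)|$. Let $\Cepdel$ be the supremum of the rates $R$ for which $(\lfloor e^{nR}\rfloor,n,\ep,\delta)$ codes exist for all large $n$, and let $C=\inf_{\ep,\delta>0}\Cepdel$.

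With $S$ constant, this is the model of generalized feedback. In particular, $G=Y$ gives secure output feedback, and a $G$ that is part of both $Y$ and $Z$ gives public acknowledgments. With $G$ constant, it is the wiretap channel with noncausal state information. Causal state information is included too: take $S$ constant, let the input be a map from states to letters, and put the state into $G$.

Throughout, for $\ep+\delta<1$ we write
\[
\kappa=\log\frac{2}{1-\ep-\delta}.
\]
Let $w$ be the smallest nonzero number among the probabilities $\dP_S(s)$, $W(g|x,s)$, and $W(y,z|x,s,g)$, and set
\[
K=\sqrt{\frac6w}\left(8+\log\frac{|\cY||\cZ|}{w}\right).
\]

\begin{theorem}\label{t:main}
For every channel, every $(N,n,\ep,\delta)$ code with $\ep+\delta<1$ satisfies
\[
\log N\le nC+K\sqrt{n\kappa}+2\kappa .
\]
\end{theorem}

\begin{corollary}\label{c:main}
If $\ep,\delta>0$ and $\ep+\delta<1$, then $\Cepdel=C$. Furthermore, every code with $\log N\ge n(C+\rho)$, $\rho>0$, has
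\[
1-\ep-\delta\le 2\exp\left(-n\min\left\{\frac\rho4,\frac{\rho^2}{4K^2}\right\}\right).
\]
\end{corollary}
\begin{proof}
The first claim is immediate. For the second we may assume $\ep+\delta<1$, and then $2\kappa\ge n\rho/2$ or $K\sqrt{n\kappa}\ge n\rho/2$.
\end{proof}

The order $\sqrt{n\kappa}$ cannot be improved. Let $S$, $G$, and $Z$ be constant, and let the main channel be binary symmetric with dispersion $v>0$. The largest $\log N$ is then $nC+\sqrt{nv}\,\Phi^{-1}(\ep)+o(\sqrt n)$, where $\Phi$ is the standard normal distribution function \cite{PolPooVer10}. With $\delta=0$, we have $\Phi^{-1}(\ep)\sim\sqrt{2\kappa}$ as $\ep\to1$.

For an example with known capacity, suppose that packets are erased independently at the receiver and the eavesdropper with probabilities $p,q\in(0,1)$, and that the receiver acknowledges publicly. By \cite{Czap15} and Corollary~\ref{c:main},
\[
\Cepdel=(1-p)\,q\,\frac{1-pq}{1-pq^2}\,\log|\cX|
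\]
for $\ep,\delta>0$ with $\ep+\delta<1$. The bound of \cite{HayTyaWat14} gives the larger value $(1-p)q\log|\cX|$.

\subsection{Public feedback computed by the receiver}
Now let $S$ be constant and let $G$ be a function of $Y$. After the $t$th use of the channel, the receiver also announces a symbol $F_t\in\cF$, which is a randomized function of $(Y^t,F^{t-1})$. The later inputs may depend on it. Codes are defined by \eqref{e:code} with
\[
A=(Y^n,F^n),\qquad E=(Z^n,F^n).
\]
Let $\Cpub$ be the capacity for vanishing $\ep$ and $\delta$, with no restriction on the feedback or its alphabet. When $G$ is constant, this is the model of \cite{HayTyaWat14}.\footnote{Feedback before the first transmission can be obtained by wasting one channel use. Private randomness kept by the receiver adds nothing, since it is independent of $M$ given $(Y^n,F^n)$ and each $F_t$ can be drawn afresh from its conditional law given $(Y^t,F^{t-1})$.}

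We say that a code has $b$ \emph{bits of private memory} if there are registers $R_t\in\{0,1\}^b$, with $R_0$ fixed, such that $(F_t,R_t)$ is generated from
\[
(R_{t-1},\,Y_t,\,G^{t-1},\,F^{t-1})
\]
and fresh randomness. Thus, $b$ counts only what the receiver remembers, for the purpose of computing feedback, beyond the past that it shares with the transmitter. The encoder and the decoder are unrestricted.

\begin{theorem}\label{t:public}
Let $\lambda=\log(|\cF||\cY||\cZ|)$. For every channel, every $(N,n,\ep,\delta)$ code with $b$ bits of private memory and $\ep+\delta<1$ satisfies, for all integers $1\le k\le n$,
\[
\log N\le n\Cpub+2\kappa+(3b+4)k+8\lambda n\sqrt{\kappa/k}.
\]
\end{theorem}

\begin{corollary}\label{c:public}
Fix a channel, an alphabet $\cF$, and $\rho>0$. There is a $c>0$ such that every code with $b$ bits of private memory and $\log N\ge n(\Cpub+\rho)$ has
\[
1-\ep-\delta\le 2\exp\left(-\frac{cn}{b+1}\right).
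\]
In particular, the strong converse holds for codes with $b=o(n)$.
\end{corollary}
\begin{proof}
We may assume $\rho\le1$ and $\ep+\delta<1$. Take $k=\lfloor \rho n/(12b+16)\rfloor$. If $k=0$, then $n/(b+1)\le16/\rho$ and the claim is trivial for small $c$. Otherwise Theorem~\ref{t:public} gives $2\kappa\ge\rho n/4$ or $8\lambda\sqrt{\kappa/k}\ge\rho/2$. Since $k\ge\rho n/(32(b+1))$, either alternative yields $\kappa\ge cn/(b+1)$.
\end{proof}

The threshold $\Cpub$ is exact for this class of codes. Indeed, every smaller rate is achievable with an alphabet $\cF$ and a memory $b$ that do not depend on $n$; see the remark after Lemma~\ref{l:capacity}.

\begin{corollary}\label{c:state}
Let $G$ be constant. Suppose that there is a variable $T$, which is both a function of $Y$ and a function of $Z$, such that $Y$ is a function of $(X,T)$. Then, for every fixed $\cF$ and every rate above $\Cpub$, the quantity $1-\ep-\delta$ is at most exponentially small in $n$, whatever the memory of the code.
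\end{corollary}
\begin{proof}
The receiver can append $T_t$ to its feedback without changing the view of the eavesdropper, and the transmitter then knows $Y_t$. Hence $\Cpub$ does not change if we set $G=Y$. With $G=Y$, every code has zero bits of private memory, and Corollary~\ref{c:public} applies.
\end{proof}

Corollary~\ref{c:state} places no other condition on the channel of the eavesdropper.

\section{Codes and entropies}\label{s:entropy}
By a \emph{protocol} we mean a code without a decoder, in which $M$ may have any distribution on a finite set. We still require $M$ to be independent of the states. The first lemma takes the place of a capacity formula.

\begin{lemma}\label{l:capacity}
(a) Every protocol with $n$ channel uses satisfies
\[
H(M|E)-H(M|A)\le nC
\]
in the first model. The same holds with $\Cpub$ in the second.

(b) In the second model, suppose that the transmitter may also send noiseless public messages $L_1,\dots,L_k$ at fixed points of the protocol, and include them in $A$ and $E$. Then
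\[
H(M|E)-H(M|A)\le n\Cpub+\sum_{j=1}^kH(L_j).
\]
\end{lemma}
\begin{proof}
(a) Independent runs of the protocol form a memoryless wiretap channel without feedback, with input $M$ and outputs $A$ and $E$. On that channel every positive rate below
\[
I(M\wedge A)-I(M\wedge E)=H(M|E)-H(M|A)
\]
is achievable \cite{CsiKor78}, also with secrecy measured in variation distance \cite{Csi96,Hay06}. A code of length $m$ for it is a code of length $mn$ for the original model.

(b) Let $C_0=\max_{\dP_X}I(X\wedge Y)$. Feedback does not increase the capacity of the main channel, so $\Cpub\le C_0$. If $C_0=0$, the view $A$ depends on $M$ only through the messages $L_j$. Then $I(M\wedge A)\le\sum_jH(L_j)$, and the claim follows.

Let $C_0>0$ and $\eta>0$. Run $m$ independent copies of the protocol in lockstep. Whenever the $m$ copies of $L_j$ are due, compress them and send them over the main channel, spending $\lceil m(H(L_j)+\eta)/C_0\rceil$ uses. All $k$ transmissions succeed with probability $1-o(1)$ as $m\to\infty$. What the eavesdropper gets during them is a randomized function of the copies of the $L_j$.

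The result is a protocol without forward public messages, with input $M^m$. By the continuity of conditional entropy, its entropy difference is at least $m[H(M|E)-H(M|A)]-o(m)$. Applying part (a) and letting $m\to\infty$, we get
\[
H(M|E)-H(M|A)\le n\Cpub+\frac{\Cpub}{C_0}\sum_{j}\big(H(L_j)+\eta\big).
\]
Now let $\eta\to0$.
\end{proof}

\begin{remark*}
Let $R<\Cpub$. By Fano's inequality and the continuity of conditional entropy, there is a code of some length $n_0$ with $H(M|E)-H(M|A)>n_0R$. Use it as the protocol in the proof of (a). To compute its feedback, the receiver needs to remember only the outputs of the current run. Thus $R$ is achievable with a fixed $\cF$ and $b=\lceil n_0\log_2|\cY|\rceil$.
\end{remark*}

The second lemma is the change of measure (cf.\ \cite{TyaWat20}).

\begin{lemma}\label{l:tilt}
For an $(N,n,\ep,\delta)$ code with $\ep+\delta<1$, let $\dP$ be the law of any finite collection of its variables that determines $(M,A,E)$. There is a law $\tP$ with $D(\tP\|\dP)\le\kappa$ under which $M=d(A)$ and
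\[
H(M|E)\ge\log N-2\kappa .
\]
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the event that $\dP_{M|E}(M|E)>e^\kappa/N$. For each value of $E$, fewer than $Ne^{-\kappa}$ messages satisfy this inequality. So $\mathcal B$ has probability at most $e^{-\kappa}$ under $\dP_M\times\dP_E$, and at most $e^{-\kappa}+\delta$ under $\dP$. Consequently,
\[
\dP(\{M=\hat M\}\setminus\mathcal B)\ge1-\ep-\delta-e^{-\kappa}=e^{-\kappa}.
\]
Let $\tP$ be $\dP$ conditioned on this event. Then $D(\tP\|\dP)\le\kappa$, and under $\tP$,
\begin{align*}
H(M|E)&=\EE\left[-\log\dP_{M|E}(M|E)\right]\\
&\qquad-D(\tP_{M|E}\|\dP_{M|E}\,|\,\tP_E)\\
&\ge(\log N-\kappa)-\kappa. \qedhere
\end{align*}
\end{proof}

\section{Causal coupling}\label{s:coupling}
Let $\dP$ and $\tP$ be laws of a finite sequence $(V_1,\dots,V_m)$ with $D(\tP\|\dP)\le\kappa$. Let $\cN\subseteq\{1,\dots,m\}$ be a set of \emph{noise steps}. We assume that every nonzero conditional probability $\dP(v_i|v^{i-1})$ with $i\in\cN$ is at least $w$.

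We generate $\tilde V=(\tilde V_1,\dots,\tilde V_m)$ one step at a time, with the help of independent \emph{marks} $\omega=(\omega_i)_{i\in\cN}$, each uniform on $(0,1)$. Write $\dP_i=\dP(\cdot|\tilde V^{i-1})$ and $\tP_i=\tP(\cdot|\tilde V^{i-1})$. For $i\notin\cN$, draw $\tilde V_i$ from $\tP_i$. For $i\in\cN$, put
\[
\beta_i=1-\min_{v:\,\dP_i(v)>0}\frac{\tP_i(v)}{\dP_i(v)}\in[0,1].
\]
Then
\begin{equation}\label{e:split}
\tP_i=(1-\beta_i)\dP_i+\beta_i\dQ_i
\end{equation}
for a distribution $\dQ_i$ on the support of $\dP_i$.

At a noise step we are supplied with a sample whose conditional law, given $\omega$ and $\tilde V^{i-1}$, is $\dP_i$. If $\omega_i\ge\beta_i$, we take this sample as $\tilde V_i$ and set $B_i=0$. Otherwise we draw $\tilde V_i$ from $\dQ_i$, set $B_i=1$, and call the step \emph{edited}. Write $B=(B_i)_{i\in\cN}$.

\begin{lemma}\label{l:coupling}
The sequence $\tilde V$ has law $\tP$. With $\Delta=\sqrt{2|\cN|\kappa/w}$,
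\begin{align}
\textstyle\EE\sum_{i}B_i&\le\Delta,\label{e:count}\\
H(B|\omega)&\le4\Delta,\label{e:where}\\
I(\omega\wedge\tilde V)&\le\Delta\log(1/w).\label{e:marks}
\end{align}
\end{lemma}
\begin{proof}
Given $\omega$ and $\tilde V^{i-1}$, a noise step has law $\dP_i$ if $\omega_i\ge\beta_i$ and law $\dQ_i$ otherwise. Hence the conditional law of $\tilde V^{i-1}$ given $\omega$ does not involve $\omega_i$. So $\omega_i$ is independent of $\tilde V^{i-1}$, and in particular of $\beta_i$. Averaging over $\omega_i$ and using \eqref{e:split} shows that $\tilde V\sim\tP$.

The function $\phi(r)=r\log r-r+1$ is nonnegative, and $\phi(1-\beta)\ge\beta^2/2$ for $0\le\beta\le1$. Keeping only the term that attains the minimum in the definition of $\beta_i$, we get
\[
D(\tP_i\|\dP_i)=\sum_{v:\,\dP_i(v)>0}\dP_i(v)\,\phi\!\left(\frac{\tP_i(v)}{\dP_i(v)}\right)\ge\frac{w\beta_i^2}2 .
\]
Let $s_i=(\EE\beta_i^2)^{1/2}$. The chain rule for divergence gives $\sum_is_i^2\le2\kappa/w$. By the Cauchy--Schwarz inequality,
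\begin{equation}\label{e:sum}
\textstyle\sum_{i\in\cN}s_i\le\Delta .
\end{equation}
Since $\EE B_i=\EE\beta_i\le s_i$, this proves \eqref{e:count}.

Next, by Markov's inequality,
\[
\Pr(B_i=1\mid\omega_i=u)=\Pr(\beta_i>u)\le s_i^2/u^2 .
\]
The binary entropy of $p$ is at most $p\log(e/p)$, a function that increases on $[0,1]$ and is bounded by $1$. Therefore, if $s_i>0$,
\[
H(B_i|\omega_i)\le s_i+\int_{s_i}^\infty\frac{s_i^2}{u^2}\left(1+2\log\frac u{s_i}\right)du=4s_i .
\]
The same bound is trivial if $s_i=0$. Summing over $i$ and using \eqref{e:sum} proves \eqref{e:where}.

Finally, let $\dP^*$ be the law of the sequence that follows $\dP_i$ at the noise steps and $\tP_i$ at the other steps. Since $\dP^*$ does not depend on $\omega$,
\[
I(\omega\wedge\tilde V)\le\EE\,D(\dP_{\tilde V|\omega}\|\dP^*)=\EE\sum_{i\in\cN}B_i\,D(\dQ_i\|\dP_i).
\]
As $D(\dQ_i\|\dP_i)\le\log(1/w)$, the bound \eqref{e:marks} follows from \eqref{e:count}.
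\end{proof}

\section{Proof of main results}\label{s:proof}
\begin{proof}[Proof of Theorem~\ref{t:main}]
List the variables of the given code in the order
\begin{gather*}
M;\quad S_1,\dots,S_n;\quad X_1,G_1,\dots,X_n,G_n;\\
(Y_1,Z_1),\dots,(Y_n,Z_n).
\end{gather*}
Let $\dP$ be their law, and let $\tP$ be given by Lemma~\ref{l:tilt}. Declare the $3n$ entries $S_t$, $G_t$, and $(Y_t,Z_t)$ to be the noise steps. The transmitter does not observe $(Y_t,Z_t)$ except through $G_t$. Hence the conditional laws of the noise steps under $\dP$ are
\[
\dP_S,\qquad W(g|x_t,s_t),\qquad W(y,z|x_t,s_t,g_t).
\]
Lemma~\ref{l:coupling} therefore applies with $\Delta=\sqrt{6n\kappa/w}$.

We now carry out the construction of Section~\ref{s:coupling} over the actual channel. From here on, $S_t$, $G_t$, $Y_t$, $Z_t$ denote the actual states and outputs. The generated sequence is
\[
\tilde V=(M,\tilde S^n,X^n,\tilde G^n,\tilde Y^n,\tilde Z^n).
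\]

\emph{Stage 1.} The input $M$ has law $\tP_M$ and is independent of $(S^n,\omega)$. The transmitter generates $\tilde S_1,\dots,\tilde S_n$, using $S_1,\dots,S_n$ as the supplied samples.

\emph{Stage 2.} At time $t$ the transmitter draws $X_t$ from $\tP(\cdot|M,\tilde S^n,X^{t-1},\tilde G^{t-1})$, sends it, and generates $\tilde G_t$. If the step for $\tilde S_t$ was not edited, the supplied sample is the actual feedback $G_t$. Otherwise the transmitter draws the sample from $W(g|X_t,\tilde S_t)$. In both cases the sample has the required conditional law.

\emph{Stage 3.} This stage is used only in the analysis. We generate the pairs $(\tilde Y_t,\tilde Z_t)$ in order. If neither of the steps for $\tilde S_t$ and $\tilde G_t$ was edited, the supplied sample is $(Y_t,Z_t)$. Otherwise it is a fresh draw from $W(y,z|X_t,\tilde S_t,\tilde G_t)$. Given $\omega$ and all that the transmitter has seen or drawn, the actual pairs $(Y_t,Z_t)$ are independent with laws $W(y,z|X_t,S_t,G_t)$. So these samples also have the required conditional law.

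For each fixed $\omega$, Stages 1 and 2 define a protocol. Averaging Lemma~\ref{l:capacity}(a) over $\omega$ gives
\begin{equation}\label{e:honest}
H(M|Z^n,\omega)-H(M|Y^n,\omega)\le nC .
\end{equation}

We have $(\tilde Y_t,\tilde Z_t)=(Y_t,Z_t)$ unless one of the three noise steps of time $t$ was edited. To describe one sequence given the other, it suffices to give $B$ and the symbols at those times. By \eqref{e:count} and \eqref{e:where},
\begin{align*}
H(\tilde Y^n|Y^n,\omega)&\le\Delta(4+\log|\cY|),\\
H(Z^n|\tilde Z^n,\omega)&\le\Delta(4+\log|\cZ|).
\end{align*}
Since $\tilde V\sim\tP$, we have $M=d(\tilde Y^n)$. Hence
\[
H(M|Y^n,\omega)\le\Delta(4+\log|\cY|).
\]
For the eavesdropper, Lemma~\ref{l:tilt} and \eqref{e:marks} give
\begin{align*}
&H(M|Z^n,\omega)\\
&\quad\ge H(M|\tilde Z^n,\omega)-H(Z^n|\tilde Z^n,\omega)\\
&\quad\ge H(M|\tilde Z^n)-I(\omega\wedge\tilde V)-H(Z^n|\tilde Z^n,\omega)\\
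&\quad\ge\log N-2\kappa-\Delta\left(4+\log\frac{|\cZ|}{w}\right).
\end{align*}
Substituting the last two bounds in \eqref{e:honest} proves the theorem.
\end{proof}

When the receiver computes the feedback, an edit must be made known to both terminals, and the transmitter must know the state from which the receiver continues. We arrange this at $k$ checkpoints.

\begin{proof}[Proof of Theorem~\ref{t:public}]
Split the $n$ channel uses into $k$ consecutive \emph{epochs} of length at most $\ell=\lceil n/k\rceil\le2n/k$. A randomized encoder is a mixture of finitely many deterministic ones. Let $U$ consist of $M$ and the choice of the deterministic encoder. Let $O_j$ consist of the symbols $(G_t,F_t)$ of epoch $j$ and the register at its end. Let $\Gamma_j$ consist of the symbols $(Y_t,Z_t)$ of epoch $j$.

By the definition of private memory, the conditional law of $(O_j,\Gamma_j)$ given $(U,O^{j-1},\Gamma^{j-1})$ does not depend on $\Gamma^{j-1}$. Hence the law of $(U,O^k,\Gamma^k)$ is
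\[
\dP(u)\prod_{j=1}^k\dP(o_j|u,o^{j-1})\prod_{j=1}^k\dP(\gamma_j|u,o^j).
\]
Let $\tP$ be given by Lemma~\ref{l:tilt}.

\emph{The new protocol.} The input $M$ has law $\tP_M$, and the transmitter completes it to $U\sim\tP_U$. Before epoch $j$, both terminals know a history $\tilde O^{j-1}$. They run epoch $j$ of the code as if this history had occurred, and the receiver then announces its register. The transmitter now knows an outcome $O_j$ with law $\dP(\cdot|U,\tilde O^{j-1})$.

Using a maximal coupling with $O_j$, the transmitter draws $\tilde O_j$ with law $\tP(\cdot|U,\tilde O^{j-1})$. It sends the public message $L_j=\tilde O_j$ if $\tilde O_j\ne O_j$, and a blank otherwise. Both terminals then know $\tilde O^j$. This is a protocol of the kind in Lemma~\ref{l:capacity}(b), with views
\[
A=(Y^n,F^n,\mathbf R,L^k),\qquad E=(Z^n,F^n,\mathbf R,L^k),
\]
where $\mathbf R$ denotes the $k$ announced registers.

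\emph{Coupling the outputs.} For the analysis, let $\Gamma'_j$ be the actual $\Gamma_j$ if $\tilde O_j=O_j$, and a fresh draw from $\dP(\cdot|U,\tilde O^j)$ otherwise. Given $(U,O^k,\tilde O^k)$, the $\Gamma'_j$ are independent with laws $\dP(\cdot|U,\tilde O^j)$. For $j=1,\dots,k$ in turn, draw $\tilde\Gamma_j$ with law $\tP(\cdot|U,\tilde O^k,\tilde\Gamma^{j-1})$, maximally coupled with $\Gamma'_j$. Then $(U,\tilde O^k,\tilde\Gamma^k)\sim\tP$. Denote its output and feedback sequences by $\tilde Y^n$, $\tilde Z^n$, and $\tilde F^n$.

Let $\cJ$ be the set of epochs in which $\tilde O_j\ne O_j$ or $\tilde\Gamma_j\ne\Gamma'_j$. Outside $\cJ$, the actual and the generated variables agree. By the chain rule, the expected divergences of the $2k$ coupled steps add up to at most $\kappa$. By Pinsker's inequality, a maximal coupling at divergence $D$ fails with probability at most $\sqrt{D/2}$. The concavity of the square root then gives
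\[
\EE|\cJ|\le\sqrt{k\kappa}.
\]
Put $\theta=\lambda\ell\sqrt{k\kappa}\le2\lambda n\sqrt{\kappa/k}$.

\emph{Counting entropies.} To describe $L_j$, say whether it is blank. If it is not, give the register and the symbols $(\tilde G_t,\tilde F_t)$ of the epoch. As $G$ takes at most $|\cY|$ values,
\begin{equation}\label{e:L}
\textstyle\sum_jH(L_j)\le k(1+b)+\theta .
\end{equation}
The receiver knows $\tilde F^n$, and $M=d(\tilde Y^n,\tilde F^n)$. Describing $\cJ$ and the symbols $\tilde Y_t$ in those epochs gives
\begin{equation}\label{e:Bob}
H(M|A)\le H(\tilde Y^n|Y^n)\le k+\theta .
\end{equation}
Given $(\tilde Z^n,\tilde F^n)$, the view $E$ is determined by $\cJ$, $\mathbf R$, $L^k$, and the actual symbols $(Z_t,F_t)$ in the epochs of $\cJ$. With \eqref{e:L}, this shows
\[
H(E|\tilde Z^n,\tilde F^n)\le2k(1+b)+2\theta .
\]
By Lemma~\ref{l:tilt},
\begin{align}
H(M|E)&\ge H(M|\tilde Z^n,\tilde F^n)-H(E|\tilde Z^n,\tilde F^n)\nonumber\\
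&\ge\log N-2\kappa-2k(1+b)-2\theta.\label{e:Eve}
\end{align}
Substituting \eqref{e:L}--\eqref{e:Eve} in Lemma~\ref{l:capacity}(b) yields
\[
\log N\le n\Cpub+2\kappa+(3b+4)k+4\theta,
\]
which is the claim.
\end{proof}

\begin{remark*}
The memory bound enters because the register is made public at each checkpoint. If the feedback depends on all past outputs, a single such announcement can cost order $n$ nats, and the argument gives nothing. This is the obstacle to a strong converse for unrestricted public feedback on general channels.
\end{remark*}

\end{document}
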